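\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The support of measures of large entropy]{A short proof of the support theorem for measures of large entropy of polynomial-like maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a polynomial-like map in dimension $k$ whose topological degree $d_t$ exceeds its dynamical degree $d_{k-1}$. Bazarbaev, Bianchi, and Rakhimov proved that the Julia set carries all ergodic measures of entropy larger than $\log\sqrt{d_{k-1}d_t}$. We give a short proof of this theorem, which also lowers the threshold to the optimal value $\log d_{k-1}$. The volume estimate needed in Gromov's argument is obtained from integration by parts and from the Poincar\'e inequality, applied to the square root of the push-forward of a cut-off function.
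\end{abstract}

\maketitle

\section{Introduction}

A holomorphic endomorphism of $\P^k=\P^k(\C)$ of algebraic degree $d\geq 2$ has topological entropy $k\log d$, and exactly one invariant probability measure attains this value \cite{BD01,G03}. The support of that measure is known as the \emph{Julia set}. When $k\geq2$, there can be positive entropy away from the Julia set. However, de Th\'elin \cite{dTh06} (for $k=2$) and Dinh \cite{Dinh07} showed, by means of the Green current, that an ergodic measure charging its complement has entropy at most $(k-1)\log d$.

\medskip

The same question makes sense for a \emph{polynomial-like map}, that is, a proper holomorphic map $f:U\to V$ with $V\subset\C^k$ open and convex and $U\Subset V$ open. Denote by $d_t$ its topological degree and by $d_{k-1}$ its dynamical degree of order $k-1$, see Definition \ref{d:degree}. The topological degree is called \emph{dominant} when $d_t>d_{k-1}$. Although no Green current is available, Dinh and Sibony \cite{DS03,DS10} constructed an equilibrium measure $\mu$, of maximal entropy $\log d_t$, and the \emph{Julia set} is again $J:=\operatorname{supp}\mu$.

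For maps with dominant topological degree, Bazarbaev, Bianchi, and Rakhimov \cite[Theorem 1.1]{BBR} proved that $J$ carries every ergodic measure of entropy larger than $\log\sqrt{d_{k-1}d_t}$. More precisely, their threshold is $\log\beta$, for a constant $d_{k-1}\leq\beta\leq\sqrt{d_{k-1}d_t}$ which takes into account the action of $f$ on pluriharmonic functions. Analogous results have since been obtained for automorphisms of compact K\"ahler manifolds \cite{BBoR26} and for H\'enon--Sibony maps \cite{Boy26}. In a related direction, Bianchi and He \cite{BH26} showed that ergodic measures of entropy larger than $\log d_{k-1}$ do not charge pluripolar sets.

\medskip

We give a simpler proof of the theorem of \cite{BBR}, in the following stronger form.

\begin{theorem}\label{t:main}
Let $f:U\to V$ be a polynomial-like map with $d_{k-1}<d_t$, and let $\nu$ be an ergodic invariant probability measure. If $h_\nu(f)>\log d_{k-1}$, then $\operatorname{supp}\nu\subset J$. In particular, this holds if $h_\nu(f)>\log\sqrt{d_{k-1}d_t}$.
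\end{theorem}

As in \cite{BBR,dTh06,Dinh07}, we use Gromov's argument \cite{G03} to reduce the problem to a bound for the volume of the set of orbits of length $n$ starting away from $J$. The idea of deriving this bound from a speed of convergence towards $\mu$ is due to \cite{BBR}. There, the volume is expanded into mixed terms. These are controlled by a pointwise equidistribution theorem with a plurisubharmonic (psh) error term, which rests on the regularity theory of $\mu$, combined with Skoda's estimate, a bound for mixed volumes from \cite{B16}, and the monotonicity of the dynamical degrees \cite{BDR}.

None of these tools is needed here, and all we use about $\mu$ is that it is the limit of the normalized pull-backs of the Lebesgue measure. There are two steps.
\begin{enumerate}
\item We bound the mass away from $J$ of the pull-back of the Lebesgue measure by $f^n$ (Proposition \ref{p:speed}). We use the Poincar\'e inequality and a telescoping sum, a method of Dinh and Sibony \cite{DS06}. The new point is to apply it to $\sqrt{(f^n)_*(\psi^2)}$ rather than to $(f^n)_*\psi$, where $\psi$ is a cut-off function. This doubles the exponent of decay.
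\item We integrate by parts to remove all the intermediate iterates $f,\dots,f^{n-1}$ from the volume at once (Lemma \ref{l:volume}). What remains is the mass in (1) and a mass controlled by the definition of $d_{k-1}$. This is a localized version of the volume estimate for ramified coverings in \cite[Lemme 3.3.3]{DS03}.
\end{enumerate}

As in \cite{BBR}, the method also yields the theorem of de Th\'elin and Dinh without using the Green current.

\begin{corollary}\label{c:Pk}
For an endomorphism of $\P^k$ of algebraic degree $d\geq2$, the Julia set carries all ergodic measures of entropy larger than $(k-1)\log d$.
\end{corollary}

Theorem \ref{t:main} is proved in Sections \ref{s:prelim} and \ref{s:proof}. In Section \ref{s:further} we check that its threshold is optimal and we prove Corollary \ref{c:Pk}.

\section{Preliminaries}\label{s:prelim}

\subsection{Polynomial-like maps}

Let $f:U\to V$ be a polynomial-like map. Each iterate $f^n:f^{-n}(V)\to V$ is proper, and is a ramified covering of degree $d_t^n$. The set $K:=\bigcap_{n\geq0}f^{-n}(U)$ is compact and satisfies $f(K)\subset K$. Invariant measures and entropy always refer to the system $(K,f)$. We write
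\[
\omega:=dd^c\|z\|^2
\qquad\text{and}\qquad
\omega_n:=(f^n)^*\omega=dd^c\|f^n\|^2 .
\]
The mass of a positive $(1,1)$-current $S$ on an open set $W$ is $\|S\|_W:=\int_WS\wedge\omega^{k-1}$.

\begin{definition}\label{d:degree}
The \emph{dynamical degree of order $k-1$} of $f$ is
\[
d_{k-1}:=\limsup_{n\to\infty}\,\sup_S\|(f^n)_*S\|_U^{1/n},
\]
where $S$ ranges over the positive closed $(1,1)$-currents on $U$ with $\|S\|_U\leq1$.
\end{definition}

Until the end of Section \ref{s:proof}, we assume that $d_{k-1}<d_t$. We fix a number $\lambda$ with $d_{k-1}<\lambda<d_t$ and a convex open set $B$ with $U\Subset B\Subset V$. The constants implicit in the symbol $\lesssim$ never depend on $n\geq1$.

Since $f^{-1}(B)\Subset U$, we have $f^*\omega\lesssim\omega$ on $f^{-1}(B)$. Hence $\omega_n\lesssim\omega_{n-1}$ on $f^{-n}(B)\subset f^{-(n-1)}(U)$, and Definition \ref{d:degree} gives
\begin{equation}\label{e:degree}
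\int_{f^{-n}(B)}\omega\wedge\omega_n^{k-1}\lesssim\|(f^{n-1})_*\omega\|_U\lesssim\lambda^n .
\end{equation}

Let $m$ be the Lebesgue measure on $B$, normalized to have mass one. The probability measure $m_n:=d_t^{-n}(f^n)^*m$ is a fixed multiple of the restriction of $d_t^{-n}\omega_n^k$ to $f^{-n}(B)$. We have
\begin{equation}\label{e:mn}
m_1\lesssim m
\qquad\text{and}\qquad
m_n\to\mu\quad\text{weakly}.
\end{equation}
The first property follows again from $f^*\omega\lesssim\omega$ on $f^{-1}(B)\subset B$. The second is the construction of $\mu$ in \cite{DS03}, where it is proved for any probability measure $m$ on $V$ with no mass on pluripolar sets.

\subsection{Speed of convergence outside the Julia set}

On a set at positive distance from $J$, the convergence in \eqref{e:mn} is automatically exponential.

\begin{proposition}\label{p:speed}
For every open set $W\Subset U\setminus J$ we have
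\[
\int_{W\cap f^{-n}(B)}\omega_n^k\lesssim\lambda^n .
\]
\end{proposition}

\begin{proof}
Take a smooth real function $\psi$ with compact support in $U\setminus J$ and equal to $1$ on $W$. Set $a_n:=\|\psi\|_{L^2(m_n)}$ and $\theta:=\sqrt{\lambda/d_t}<1$. The integral in the statement is $\lesssim d_t^na_n^2$, so it suffices to prove that $a_n\lesssim\theta^n$. By \eqref{e:mn}, we know that $a_n\to0$.

Consider the bounded function
\[
g_n(x):=\Big(d_t^{-n}\sum_{f^n(z)=x}\psi(z)^2\Big)^{1/2},\qquad x\in B,
\]
where preimages are counted with multiplicity. As $m_{n+1}=d_t^{-n}(f^n)^*m_1$, we have
\begin{equation}\label{e:norms}
a_n=\|g_n\|_{L^2(m)}
\qquad\text{and}\qquad
a_{n+1}=\|g_n\|_{L^2(m_1)} .
\end{equation}

Near a regular value of $f^n$, the function $d_t^{n/2}g_n$ is the Euclidean norm of the vector $(\psi\circ h)_h$, indexed by the local inverse branches $h$ of $f^n$. Since the norm is $1$-Lipschitz, $g_n$ is locally Lipschitz there and satisfies, almost everywhere,
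\[
|\nabla g_n|^2\,\omega^k
\leq d_t^{-n}\sum_h|\nabla(\psi\circ h)|^2\,\omega^k
\lesssim d_t^{-n}\sum_h h^*\omega\wedge\omega^{k-1}.
\]
The last inequality holds because $\nabla\psi$ is bounded and $h^*\omega\wedge\omega^{k-1}=\frac1k\sum_{i,j}|\partial h_i/\partial z_j|^2\,\omega^k$. Changing variables and using \eqref{e:degree}, we get
\[
\int_B|\nabla g_n|^2\,dm\lesssim d_t^{-n}\int_{f^{-n}(B)}\omega\wedge\omega_n^{k-1}\lesssim\theta^{2n}.
\]
The critical values of $f^n$ form an analytic set of real codimension at least $2$, which is avoided by almost every real line in any given direction. Thus $g_n$ is locally absolutely continuous on almost every such line, and so belongs to the Sobolev space $W^{1,2}(B)$.

Let $c_n\geq0$ be the mean of $g_n$ with respect to $m$. The Poincar\'e inequality on the bounded convex domain $B$ gives $\|g_n-c_n\|_{L^2(m)}\lesssim\|\nabla g_n\|_{L^2(m)}\lesssim\theta^n$. As $m$ and $m_1$ are probability measures with $m_1\lesssim m$, we deduce from \eqref{e:norms} that
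\[
|a_n-a_{n+1}|\leq|a_n-c_n|+|a_{n+1}-c_n|
\leq\|g_n-c_n\|_{L^2(m)}+\|g_n-c_n\|_{L^2(m_1)}\lesssim\theta^n .
\]
Since $a_n\to0$, it follows that $a_n\leq\sum_{j\geq n}|a_j-a_{j+1}|\lesssim\theta^n$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Preparatory lemmas}

The first lemma is the classical Chern--Levine--Nirenberg inequality \cite{CLN}, with cut-off functions pulled back by a proper map. We recall its proof because we need the constant to be independent of that map.

\begin{lemma}\label{l:CLN}
Let $\pi:X\to D$ be a proper holomorphic map from a complex manifold to an open set $D\subset\C^N$, and let $L\subset D$ be compact. Let $S$ be a positive closed current of bidimension $(p,p)$ on $X$ and $\rho$ a smooth psh function on $X$ with $|\rho|\leq M$. Then
\[
\int_{\pi^{-1}(L)}S\wedge(dd^c\rho)^p\leq CM^p\int_XS\wedge(dd^c\|\pi\|^2)^p,
\]
where $C$ depends only on $L$, $D$, and $p$.
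\end{lemma}

\begin{proof}
We argue by induction on $p$, the case $p=0$ being clear. Choose a smooth function $\chi\geq0$, equal to $1$ on $L$ and with compact support $L'\subset D$, and a constant $c$ such that $\pm dd^c\chi\leq c\,dd^c\|w\|^2$ on $D$. As $\chi\circ\pi$ has compact support, Stokes' formula gives
\begin{align*}
\int_{\pi^{-1}(L)}S\wedge(dd^c\rho)^p
&\leq\int_X(\chi\circ\pi)\,S\wedge(dd^c\rho)^p
=\int_X\rho\,dd^c(\chi\circ\pi)\wedge S\wedge(dd^c\rho)^{p-1}\\
&\leq cM\int_{\pi^{-1}(L')}\big(S\wedge dd^c\|\pi\|^2\big)\wedge(dd^c\rho)^{p-1}.
\end{align*}
It remains to apply the induction hypothesis to $L'$ and $S\wedge dd^c\|\pi\|^2$.
\end{proof}

\begin{lemma}\label{l:volume}
For all compact sets $A\subset U\setminus J$ and $A'\subset U$ we have
\[
\int_{A\cap f^{-n}(A')}(\omega+\omega_1+\dots+\omega_n)^k\lesssim n^k\lambda^n .
\]
\end{lemma}

\begin{proof}
Choose an open set $W$ with $A\subset W\Subset U\setminus J$. We apply Lemma \ref{l:CLN} to the proper map
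\[
\pi=(\mathrm{id},f^n):W\cap f^{-n}(U)\to W\times U,
\]
with $L=A\times A'$, $S=1$, $p=k$, and $\rho=\sum_{j=0}^n\|f^j\|^2$. Since $U$ is bounded, we have $0\leq\rho\lesssim n$, and therefore
\[
\int_{A\cap f^{-n}(A')}(\omega+\omega_1+\dots+\omega_n)^k\lesssim n^k\int_{W\cap f^{-n}(U)}(\omega+\omega_n)^k .
\]
By the binomial formula,
\[
(\omega+\omega_n)^k\leq\omega_n^k+k\,\omega\wedge(\omega+\omega_n)^{k-1}.
\]
The integral of $\omega_n^k$ over $W\cap f^{-n}(U)$ is $\lesssim\lambda^n$ by Proposition \ref{p:speed}. For the other term, we apply Lemma \ref{l:CLN} to $\pi=f^n:f^{-n}(B)\to B$, with $L=\overline U$, $S=\omega$, $p=k-1$, and $\rho=\|z\|^2+\|f^n\|^2\lesssim1$. Together with \eqref{e:degree}, this gives
\[
\int_{f^{-n}(U)}\omega\wedge(\omega+\omega_n)^{k-1}\lesssim\int_{f^{-n}(B)}\omega\wedge\omega_n^{k-1}\lesssim\lambda^n .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

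The rest of the argument is standard. A set $E\subset K$ is \emph{$(n,\eps)$-separated} if $\max_{0\leq j<n}\|f^j(x)-f^j(y)\|\geq\eps$ for all distinct $x,y\in E$. For $F\subset K$, let $s_n(F,\eps)$ be the largest cardinality of an $(n,\eps)$-separated subset of $F$. The topological entropy of $f$ on $F$ is
\[
h_t(f,F):=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log s_n(F,\eps).
\]
The relative variational principle states that $h_\nu(f)\leq h_t(f,F)$ whenever $\nu$ is ergodic and $\nu(F)>0$. It is a direct consequence of the Brin--Katok formula \cite{BK83}, see also \cite[Section 4]{BD01}. A measure which is not supported on $J$ charges some compact subset of $K\setminus J$. Hence, Theorem \ref{t:main} follows from the next statement.

\begin{theorem}\label{t:top}
Let $f:U\to V$ be a polynomial-like map with $d_{k-1}<d_t$. Then $h_t(f,F)\leq\log d_{k-1}$ for every compact set $F\subset K\setminus J$.
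\end{theorem}

\begin{proof}
Let $\eps>0$ be so small that the closed $\eps$-neighbourhoods $A$ of $F$ and $A'$ of $K$ satisfy $A\subset U\setminus J$ and $A'\subset U$. Since $f^n$ is proper, the map $\Phi_n:=(\mathrm{id},f,\dots,f^n)$ embeds $f^{-n}(V)$ as a closed $k$-dimensional complex submanifold $\Gamma_n$ of $\C^{kn}\times V$. Up to a factor depending only on $k$, the pull-back by $\Phi_n$ of the Euclidean volume form of $\Gamma_n$ is $(\omega+\omega_1+\dots+\omega_n)^k$.

Let $E\subset F$ be $(n,2\eps)$-separated. The open Euclidean balls of radius $\eps$ centred at the points of $\Phi_n(E)$ are disjoint and contained in $\C^{kn}\times V$, and their preimages by $\Phi_n$ lie in $A\cap f^{-n}(A')$. By Lelong's inequality \cite{L57}, a closed $k$-dimensional complex submanifold of a ball of radius $\eps$ which contains the centre has volume at least $\pi^k\eps^{2k}/k!$, whatever the ambient dimension. Thus, by Lemma \ref{l:volume},
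\[
\eps^{2k}\,s_n(F,2\eps)\lesssim\int_{A\cap f^{-n}(A')}(\omega+\omega_1+\dots+\omega_n)^k\lesssim n^k\lambda^n .
\]
This shows that $h_t(f,F)\leq\log\lambda$. We conclude by letting $\lambda$ decrease to $d_{k-1}$.
\end{proof}

\section{Further results and remarks}\label{s:further}

\subsection{Optimality of the threshold}

Take $d\geq2$ and $f(z)=(z_1^d,\dots,z_k^d)$. Let $V$ be the polydisc of radius $2$ centred at $0$ and set $U:=f^{-1}(V)$. Then $d_t=d^k$ and $J$ is the unit torus $(\mathbb S^1)^k$. The Haar measure $\nu$ on $\{0\}\times(\mathbb S^1)^{k-1}$ is ergodic, has entropy $(k-1)\log d$, and gives no mass to $J$.

The smooth psh functions $u_n:=d^{-n}\log(1+\|f^n\|^2)$, defined on all of $\C^k$, are uniformly bounded on $U$, and we have $\omega_n\lesssim d^n\,dd^cu_n$ on $f^{-n}(U)$. For every positive closed $(1,1)$-current $S$ on $U$, Lemma \ref{l:CLN} with $\pi=\mathrm{id}_U$ gives
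\[
\|(f^n)_*S\|_U\lesssim d^{(k-1)n}\int_{f^{-1}(U)}S\wedge(dd^cu_n)^{k-1}\lesssim d^{(k-1)n}\|S\|_U,
\]
with constants independent of $S$. So $d_{k-1}\leq d^{k-1}<d_t$, and Theorem \ref{t:main} then forces $h_\nu(f)=\log d_{k-1}$. Hence, in every dimension, the strict inequality in Theorem \ref{t:main} cannot be relaxed.

\subsection{Comparison with the threshold $\log\beta$}

The constant in \cite{BBR} is $\beta=\max\{d_{k-1},\gamma_0d_t\}$, where $\gamma_0$ is the best exponential rate in the convergence $d_t^{-n}(f^n)_*\varphi\to\langle\mu,\varphi\rangle$ for pluriharmonic functions $\varphi$. It can be strictly larger than $d_{k-1}$. For instance, let $V\subset\C$ be the open square with vertices $\pm1\pm i$, and let $f$ be the map whose four inverse branches on $V$ are $z\mapsto z/3+(\pm1\pm i)/2$. For $\varphi=\operatorname{Re}z$ we have $d_t^{-1}f_*\varphi=\varphi/3$, so that $\beta\geq4/3>1=d_0$. Thus the rate $(\lambda/d_t)^n$, which Proposition \ref{p:speed} gives away from $J$, can fail in the equidistribution of preimages for general test functions.

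\subsection{Endomorphisms of $\P^k$}

In this case the K\"ahler form has no global potential, and a computation in cohomology takes the place of Lemma \ref{l:CLN}. It is similar to those in \cite{dTh06,Dinh07}, with a smooth form instead of the Green current.

\begin{proof}[Proof of Corollary \ref{c:Pk}]
Let now $\omega$ be the Fubini--Study form of mass one, and set $\omega_n:=(f^n)^*\omega$ and $m:=\omega^k$. Then \eqref{e:degree} and \eqref{e:mn} hold with $B=\P^k$, $d_t=d^k$, and $\lambda=d^{k-1}$, see \cite{DS10}. Let $F\subset\P^k\setminus J$ be compact, and let $\psi$ be a smooth real function, supported outside $J$ and equal to $1$ on a neighbourhood $W$ of $F$. The proof of Proposition \ref{p:speed}, with the Poincar\'e inequality of $\P^k$, gives $\int\psi^2\omega_n^k\lesssim d^{(k-1)n}$.

Write $f^*\omega=d\cdot\omega+dd^cv$ with $v$ smooth, and set $v_n:=\sum_{j=0}^{n-1}v\circ f^j$. Then $|v_n|\lesssim n$ and
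\[
\Theta_n:=\omega_n-dd^cv_n=\omega+(d-1)\sum_{j=0}^{n-1}\omega_j\geq\sum_{j=0}^{n-1}\omega_j .
\]
The positive closed forms $\Theta_n$ and $\omega_n$ are both cohomologous to $d^n\omega$, and $\pm dd^c(\psi^2)\lesssim\omega$. By Stokes' formula,
\[
\int\psi^2\,(\Theta_n^k-\omega_n^k)=-\sum_{i=0}^{k-1}\int v_n\,dd^c(\psi^2)\wedge\Theta_n^i\wedge\omega_n^{k-1-i}\lesssim n\,d^{(k-1)n}.
\]
Hence $\int_W\Theta_n^k\lesssim n\,d^{(k-1)n}$. Gromov's inequality on $\P^k$, in its relative form (see \cite{G03} and \cite[Section 2]{Dinh07}), reads
\[
h_t(f,F)\leq\limsup_{n\to\infty}\frac1n\log\int_W\Big(\sum_{j=0}^{n-1}\omega_j\Big)^k .
\]
Therefore $h_t(f,F)\leq(k-1)\log d$, and the relative variational principle completes the proof.
\end{proof}

\end{document}
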